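\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Rotating Stars in Radiative Equilibrium]{On Rotating Star Solutions to the Euler-Poisson Equations in Radiative Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Von Zeipel's paradox states that a rigidly rotating star cannot be in mechanical and radiative equilibrium at the same time. This paper proves that differential rotation alone removes the paradox. For an ideal gas with Kramers opacity, and for a range of energy generation laws including the proton-proton law $\rho T^4$, we construct slowly rotating stars of any given mass which satisfy the Euler-Poisson equations and the heat balance exactly. They have a free vacuum boundary and no meridional circulation. Only the rotation of the surface is prescribed. The entropy and the interior angular velocity are determined by the equations.
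\end{abstract}

\maketitle

\section{Introduction}

A gaseous star which generates and radiates heat is governed by the Euler-Poisson equations together with an equation for the entropy $s$:
\begin{equation}\label{full}
\begin{cases}
\rho_t+\nabla\cdot(\rho\mathbf v)=0\\
(\rho\mathbf v)_t+\nabla\cdot(\rho\mathbf v\otimes\mathbf v)+\nabla p=-\rho\nabla\phi\\
\rho T(s_t+\mathbf v\cdot\nabla s)=\nabla\cdot(\chi\nabla T)+\rho\varepsilon.
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $\mathbf v$ and the temperature $T$. The pressure is $p=\rho T$, the radiative conductivity is $\chi$, and $\varepsilon$ is the energy released per unit mass and time. The potential is
\begin{equation}\label{pot}
\phi(\mathbf x)=-\int_{\mathbb R^3}\frac{\rho(\mathbf y)}{|\mathbf x-\mathbf y|}\,d\mathbf y .
\end{equation}
Let $r,z$ be cylindrical coordinates. For a steady axisymmetric rotation with angular velocity $\Omega(r,z)$, system \eqref{full} reduces to
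\begin{gather}
\frac{\nabla p}{\rho}=-\nabla\phi+r\Omega^2\mathbf e_r,\label{mech}\\
\nabla\cdot(\chi\nabla T)+\rho\varepsilon=0.\label{heat}
\end{gather}

The mathematical theory of rotating stars has been concerned with \eqref{mech} alone. When $p$ is a function of $\rho$, solutions were found by a variational method by Auchmuty and Beals \cite{AB}, and by perturbation and continuation in \cite{JM,SW17,SW19}. Luo and Smoller \cite{LS} and Wu \cite{Wu} studied the divergence of \eqref{mech} with a prescribed entropy. Jang, Strauss and Wu \cite{JSW} solved \eqref{mech} itself for a small prescribed $\Omega(r,z)$ and a nearly constant entropy on the equatorial plane. The entropy is also prescribed in the recent stability theory \cite{LWZ}. In a luminous star, however, the entropy is fixed by \eqref{heat}. Liu \cite{Liu} studied non-rotating solutions of such a model with constant $\chi$ and $\varepsilon$.

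Once \eqref{heat} is imposed, it is no longer clear that a star can rotate. Suppose $\Omega$ is a nonzero constant, and put $\Phi=\frac12\Omega^2r^2-\phi$. By \eqref{mech}, $p$, $\rho$ and $T$ are locally functions of $\Phi$. Hence $\chi\nabla T=K(\Phi)\nabla\Phi$, and \eqref{heat} becomes
\[
\rho\varepsilon=K(\Phi)(4\pi\rho-2\Omega^2)-K'(\Phi)|\nabla\Phi|^2 .
\]
On every level surface along which the effective gravity $|\nabla\Phi|$ varies, this forces $K'=0$ and
\begin{equation}\label{vz}
\varepsilon=4\pi K\Big(1-\frac{\Omega^2}{2\pi\rho}\Big).
\end{equation}
No physical source of energy behaves in this way. This is the paradox of von Zeipel \cite{vZ}.

Two resolutions have been proposed. Eddington \cite{Ed}, Vogt \cite{Vo} and Sweet \cite{Sw} let a meridional circulation carry the excess heat. Schwarzschild \cite{Sch} and Roxburgh \cite{Rox} kept the motion purely azimuthal and treated $\Omega(r,z)$ as an unknown. They computed such states numerically to first order in $\Omega^2$. A later computation for the Sun is \cite{CBP}, and the long debate between the two views is described in \cite{Bu,Tas}. A first order calculation does not decide whether a solution exists, since the quantity $\Omega^2/\rho$ in \eqref{vz} is unbounded at the surface however slow the rotation. To our knowledge, no existence theorem has been available for rotating gaseous stars satisfying both \eqref{mech} and \eqref{heat}.

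We prove such a theorem here. Our starting point is the reverse problem of Wu \cite{Wu}, in which only the vertical component of \eqref{mech} is solved, and the radial component serves as the definition of $\Omega^2$. As in that problem, a main difficulty is to show that the function so defined is positive.

\section{Statement of Results}

We use the laws
\begin{equation}\label{laws}
p=\rho T,\qquad \chi=T^{b}p^{-2},\quad b=\frac{17}{2},\qquad \varepsilon=\varepsilon_0\,p^{\alpha}T^{\nu},
\end{equation}
where $\varepsilon_0>0$ and
\begin{equation}\label{range}
0\le\alpha\le1,\qquad 0\le\nu\le3,\qquad 4\alpha+\nu\ne\tfrac12 .
\end{equation}
This is the conductivity given by Kramers' opacity $\rho T^{-7/2}$, with a constant factor absorbed into $\varepsilon_0$. The choice $(\alpha,\nu)=(1,3)$ is the proton-proton law $\varepsilon=\varepsilon_0\rho T^4$. Together they form the classical model for the interior of a star like the Sun \cite{SchB}. When $4\alpha+\nu=\frac12$, the scaling of the equations preserves the mass, which is why this case is left out.

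By a \emph{radiative star} we mean a bounded domain $S$ with $C^2$ boundary, and functions
\[
p\in C^1(\bar S),\qquad T\in C^2(S)\cap C^1(\bar S),\qquad \Omega\in C^0(\bar S),
\]
all axisymmetric and even in $z$, with the following properties.
\begin{enumerate}
\item $p,T>0$ in $S$, and \eqref{pot}--\eqref{heat} hold there, with $\rho=0$ outside $S$.
\item $p=T=0$ and $\nabla T\neq0$ on $\partial S$.
\item $\chi$ extends to a positive continuous function on $\bar S$.
\end{enumerate}
Thus $\partial S$ is a physical vacuum boundary, through which there is a finite positive flux of heat.

We first need a star at rest.

\begin{theorem}\label{static}
Assume \eqref{laws} and \eqref{range}. For every $M>0$ there is a spherically symmetric radiative star of mass $M$ with $\Omega=0$, such that
\begin{equation}\label{block}
\frac4{17}\le\frac{d\log T}{d\log p}\le\frac25 .
\end{equation}
\end{theorem}

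The upper bound in \eqref{block} is Schwarzschild's criterion for a monatomic gas. It says that the star has no convection zone, so that \eqref{heat} is the appropriate equation throughout. Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{laws} and \eqref{range}, and let $M>0$. There is a $\delta>0$ such that, for every $0<\lambda<\delta$ and every function
\[
\omega(r)=1+\sum_{j\ge1}\omega_jr^{2j},\qquad |\omega_j|\le\delta^j,
\]
there exists a radiative star of mass $M$ with
\[
\Omega>0\ \text{ on }\bar S,\qquad \Omega^2=\lambda\,\omega(r)\ \text{ on }\partial S .
\]
It has the following properties.
\begin{enumerate}
\item In the Banach space of section \ref{sec5}, it is given by a convergent power series in $\lambda$ about the star of theorem \ref{static}. It is the only solution near that star with the given mass and surface rotation.
\item If $\omega\equiv1$, then $\Omega^2/\lambda$ converges uniformly, as $\lambda\to0$, to a function $\Omega_1^2(|\mathbf x|)\ge1$. Unless $\alpha=\nu=0$, this function is strictly decreasing from the center to the surface.
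\end{enumerate}
\end{theorem}

\begin{remark}
The surface of a star in radiative equilibrium can therefore rotate rigidly. For the proton-proton law the core then rotates faster than the surface. In particular $\Omega$ depends on $z$, and the star is not barotropic.
\end{remark}

\begin{remark}
The theorem is limited to slow rotation, and it makes no claim about stability. States with $\Omega_z\neq0$ are expected to be subject to the slow diffusive instability of \cite{GS}.
\end{remark}

The proof has two parts. Section \ref{sec4} proves a sign property of the linearized equations. It shows both that they have no kernel and that $\Omega^2>0$. Section \ref{sec5} deals with a loss of derivatives: the vertical equation is a transport equation, and its characteristics graze the free boundary at the equator. We work with power series in $r^2/|\mathbf x|^2$, on which this transport operator is diagonal and its inverse gains a full derivative.

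\section{Existence of Solution without Rotation}\label{sec3}

Let $R=|\mathbf x|$ and $t=\log R$. From now on a dot denotes $d/dt$. If $m$ is the mass and $L$ the luminosity inside radius $R$, the spherically symmetric equations are
\[
\dot m=4\pi R^3\rho,\qquad \dot L=4\pi R^3\rho\varepsilon,\qquad \dot p=-\frac{\rho m}{R},\qquad \dot T=-\frac{L}{4\pi R\chi}.
\]
Given $p=T=1$ at the center, they have a unique regular local solution, which is smooth in $R^2$ and $\varepsilon_0$. We use the classical homology invariants (see \cite{SchB})
\[
U=\frac{\dot m}m,\qquad W=\frac{\dot L}L,\qquad V=-\frac{\dot p}p,\qquad h=-\frac{\dot T}T,\qquad D=\frac hV,
\]
and the abbreviations
\[
Z=3-U,\qquad A=U-W,\qquad B=bh-2V,\qquad g=V-h-Z .
\]
Logarithmic differentiation gives
\begin{equation}\label{bg}
\begin{aligned}
\dot Z&=Ug, &\qquad \dot W&=W\big(3-W-(1+\alpha)V-(\nu-1)h\big),\\
\dot V&=V(U-1+h), & \dot D&=D(B-A).
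\end{aligned}
\end{equation}
As $t\to-\infty$ we have $V\to0$, $D\to D_c=\varepsilon_0/4\pi$, and
\begin{equation}\label{center}
\frac ZV\to\frac35(1-D_c),\qquad \frac AV\to\frac35(\alpha+\nu D_c).
\end{equation}
We shall use the following fact several times.
\begin{equation}\label{fact}
\text{If $f$ is bounded near $-\infty$, $\dot f\ge cf$, and $c(-\infty)<0$, then $f\ge0$.}
\end{equation}

\begin{lemma}\label{bounds}
As long as $\frac4{17}\le D\le\frac25$, we have
\begin{equation}\label{b1}
0<Z\le\tfrac{39}{85}V<0.46\,V,\qquad 0\le A\le1.32\,V,\qquad W\ge3\big(1-\tfrac V5\big)_+^3 .
\end{equation}
In particular $g\ge0.3Z$, and $U$ is decreasing. Moreover $A>0$ unless $\alpha=\nu=0$.
\end{lemma}

\begin{proof}
Clearly $U,W>0$, and $Z>0$ because $V>h$. At a point where $Z=cV$, \eqref{bg} gives
\begin{equation}\label{ZV}
\frac{d}{dt}\frac ZV=(1-2c)U+c-3D .
\end{equation}
For $\frac{39}{85}<c\le\frac12$, this is at most $3-5c-\frac{12}{17}<0$. Together with \eqref{center}, this proves the first bound. Next,
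\[
\frac d{dt}\frac AV=(4-2U-W-V)\frac AV+(\alpha+\nu D)W .
\]
The sign of $A$ follows from \eqref{fact}. Since $2U+V\ge6$, the right side is at most $2.2W-(2+W)A/V$. This is negative when $A/V>1.32$, because $W\le3$.

By \eqref{center}, the limit of $(3-W)/V$ at the center is at most $1.68<\frac95$. So the last bound holds strictly near the center. Suppose equality holds at a point where $\kappa=V/5<1$. Using $Z\le2.3\kappa$ and $h=5D\kappa$, we get there
\begin{align*}
\frac1\kappa\frac d{dt}\log\frac W{(1-\kappa)^3}
&\ge\frac{3-W-2V-2h}{\kappa}+\frac{3(2-Z+h)}{1-\kappa}\\
&\ge5-10D+(15D-9.9)\kappa+(15D+2.1)\kappa^2 .
\end{align*}
The last expression is affine in $D$. It equals $3-6.9\kappa+5.1\kappa^2$ at $D=\frac15$, and $1-3.9\kappa+8.1\kappa^2$ at $D=\frac25$. Both are positive, so the bound persists.
\end{proof}

\begin{proof}[Proof of theorem \ref{static}]
If $\alpha=\nu=0$, take $D\equiv\frac4{17}$. Otherwise we shoot with the parameter $D_c\in[\frac4{17},\frac25]$. At $D=\frac25$ we have $B=1.4V>A$, and at $D=\frac4{17}$ we have $B=0<A$. Thus $D$ can leave the interval only transversally. The sets of parameters for which it leaves through the upper and the lower end are therefore open and disjoint. By \eqref{center}, each contains the corresponding end point. Hence for some $D_c$, \eqref{block} holds as long as the solution exists.

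For this solution, lemma \ref{bounds} gives
\begin{equation}\label{Vgrow}
\dot V/V\ge\max\big(2-0.225V,\ \tfrac4{17}V-1\big)>\tfrac12 .
\end{equation}
So $V$ increases to infinity at a finite radius $R_*$. Since $\dot V/V\le2+V$, we have $\int V\,dt=\int h\,dt=\infty$. Therefore $p$ and $T$ vanish at $R_*$.

We claim that
\begin{equation}\label{BU}
0\le B\le U,\qquad\text{that is,}\qquad 2V\le bh\le2V+U .
\end{equation}
Indeed, $\dot D/D\ge B-U=V(bD-2-U/V)$, and $U/V$ is decreasing. If the last bracket were ever positive, it would keep increasing, and $D$ would be unbounded.

Now introduce $q$ and $\sigma$ by
\begin{equation}\label{qs}
p=q^{k},\qquad T=qe^{\sigma},\qquad k=\tfrac{17}4,
\end{equation}
so that $\chi=e^{b\sigma}$ and $\rho=q^{k-1}e^{-\sigma}$. We have $\dot\sigma=-B/b$ and $ke^\sigma\dot q=-m/R$. Thus $\sigma$ is bounded, and $q$ is comparable to $d=R_*-R$ near the surface. Consequently $U$, $A$, $B$ are $O(d^{13/4})$, and $V$, $h$ are $O(d^{-1})$. By \eqref{bg}, $\dot B=O(d^{9/4})$ and $\ddot B=O(d^{5/4})$. It follows that
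\begin{equation}\label{reg}
q,\ \sigma,\ \phi\in C^3\ \text{up to }R_*,\qquad \dot q<0\ \text{ on }(0,R_*].
\end{equation}

Finally, multiply lengths by $c_1$, $T$ by $c_2$, and $p$ by $c_2^2c_1^{-2}$. We get a solution whose mass is multiplied by $c_1c_2$, and whose $\varepsilon_0$ is multiplied by
\begin{equation}\label{scale}
c_2^{\,b-\nu}(c_1/c_2)^{4+2\alpha}=c_2^{\frac12-\nu-4\alpha}(c_1c_2)^{4+2\alpha}.
\end{equation}
By \eqref{range}, every pair $(M,\varepsilon_0)$ is attained.
\end{proof}

In the rest of the paper we fix this star. By the same scaling, it suffices to prove theorem \ref{main} when $R_*=1$, so that $t\in(-\infty,0]$. We need three more bounds.

\begin{lemma}\label{more}
We have $Uh\le\frac52$ and $\frac4{17}V(1-R)\le1$. If $R\ge0.6$, then $V>\frac{30}7$.
\end{lemma}

\begin{proof}
By \eqref{center} and \eqref{ZV} with $c=\frac14$, we have $V\le4Z$ as long as $U\ge1.9$. In that range $UV\le8.8$, and \eqref{BU} gives $bUh\le U(24-7U)<21$. When $U\le1.9$,
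\[
\frac d{dt}\log(UV)=2-V+2h\le\frac{41.6-9V}{17},
\]
which is negative if $UV\ge8.8$. So $UV\le8.8$ there too, and $bUh\le17.6+1.9^2<\frac52b$.

Put $h_0=\frac4{17}V$. Since $\dot h_0\ge h_0(h_0-1)$, the function $(1-1/h_0)/R$ is nondecreasing. Its limit at the surface is $1$, which gives the second bound.

By \eqref{BU}, $\dot V\le\frac4{17}V(V+10)$. Integrating from the surface gives $V/(V+10)\ge R^{40/17}$. The last claim follows because $0.6^{40/17}>0.3$.
\end{proof}

\section{The Linearized Equations}\label{sec4}

Put $a=r^2/|\mathbf x|^2$ and $\Lambda=2a\,\partial_a$. On functions of $t$ and $a$ we have
\begin{equation}\label{ops}
\begin{gathered}
\frac{|\mathbf x|^2}{z}\partial_z=\partial_t-\Lambda,\qquad
|\mathbf x|^2\Delta=\partial_t^2+\partial_t-\Lambda^2-\Lambda+a^{-1}\Lambda^2,\\
|\mathbf x|^2\,\nabla f_1\cdot\nabla f_2=\partial_tf_1\,\partial_tf_2+(a^{-1}-1)\Lambda f_1\,\Lambda f_2 .
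\end{gathered}
\end{equation}
Let $l\ge0$ be even, so that $\Lambda a^{l/2}=la^{l/2}$, and set
\[
\Delta_l=\partial_t^2+\partial_t-l(l+1)=(\partial_t+l+1)(\partial_t-l).
\]
Let $\varpi a^{l/2}$, $\tau a^{l/2}$, $\varphi a^{l/2}$ be variations of $\log p$, $\log T$, $\phi$. We linearize the vertical component of \eqref{mech}, Poisson's equation and \eqref{heat}, and take the coefficient of $a^{l/2}$. With $\Gamma=m/R=TV$, the result is
\begin{equation}\label{eul}
\begin{gathered}
T(\dot\varpi-l\varpi)-\Gamma\tau+\dot\varphi-l\varphi=0,\qquad \Delta_l\varphi=\Gamma U(\varpi-\tau),\\
\dot F+WF+l(l+1)\tau/h=W\big((1+\alpha)\varpi+(\nu-1)\tau\big).
\end{gathered}
\end{equation}
Here $F=(b+1)\tau-2\varpi-\dot\tau/h$ is the relative variation of the radial heat flux.

As is customary in stellar rotation (see \cite{Tas,Zahn}), we pass to the relative displacement $\xi$ of the isobars and the relative variation $\Theta$ of the density along them. We set
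\begin{gather*}
\xi=\varpi/V,\qquad\Theta=h\xi-\tau,\qquad y=\Gamma\xi+\varphi,\\
u=\dot\xi+\xi+\Theta,\qquad v=(l+2)\xi-u,\qquad\Xi=b\Theta-\dot\Theta/h .
\end{gather*}
The first equation in \eqref{eul} reads
\begin{equation}\label{yeq}
\dot y-ly=-\Gamma\Theta,\qquad\text{or equivalently}\qquad \dot\varphi-l\varphi=\Gamma(v-U\xi).
\end{equation}
Inserting this into the second, and using $\dot\Gamma=(U-1)\Gamma$, we get
\begin{equation}\label{uv}
\dot u=(l+1-2U)u+(l-1)v-(l+2)\Theta,\qquad\dot v=-lv+2Uu .
\end{equation}
By \eqref{bg}, $\dot h/h=W-1+h+B$, and hence $F=(2-W)\xi-u-\Xi$. The third equation becomes
\begin{equation}\label{Xi}
\dot\Xi=-W\Xi+2Au+\big(l+\nu W-l(l+1)/h\big)\Theta .
\end{equation}
This is the same as $\mathcal L\Theta=2hAu$, where
\[
\mathcal Lf=-\ddot f+\big((b+1)h+B-1\big)\dot f+\big(l(l+1)-lh+(b-\nu)Wh\big)f .
\]
The first two terms of $\mathcal Lf$ equal $-P^{-1}\frac d{dt}(P\dot f)$, where $P=R\chi T^{b+1}$ vanishes at both ends of the interval. For $j\ge0$,
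\begin{equation}\label{power}
\mathcal LR^j>\big(l(l+1)-j(j+1)+((b+1)j-l)h\big)R^j .
\end{equation}

\begin{lemma}\label{mp}
Let $t_1\le0$. Suppose $f$ and $\dot f$ are bounded and $\mathcal Lf\ge0$ on $(-\infty,t_1)$. If $t_1<0$, suppose also that $\dot f(t_1)\ge0$. Then $f\ge0$ on $(-\infty,t_1)$.
\end{lemma}

\begin{proof}
By \eqref{power}, $\mathcal LR^l>0$. The Wronskian $\mathcal W=PR^l(\dot f-lf)$ satisfies
\begin{equation}\label{wr}
\dot{\mathcal W}=P\,(f\,\mathcal LR^l-R^l\mathcal Lf).
\end{equation}
So $\mathcal W$ is strictly decreasing on any component of $\{f<0\}$. But $\mathcal W\le0$ at the left end of such a component, and $\mathcal W\ge0$ at the right end.
\end{proof}

The next lemma provides the supersolution needed for $l=2$.

\begin{lemma}\label{barrier}
Let $l=2$ and $E=2(R-0.6)_+^2$. Then
\[
\mathcal L(Z+E)\ge2hA\big(4+\tfrac23Z\big).
\]
\end{lemma}

\begin{proof}
By \eqref{bg},
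\[
\ddot Z=-Ug^2+Ug(h-1)+UZ(U-1+h)-Uh(B-A).
\]
Using $bg+B=6.5V-8.5Z$ and $6-U(U-1)=(2+U)Z$, we find
\[
\mathcal LZ=U\big(g(g+B)+Z^2\big)+2Z^2+h\big(U(6.5V-9.5Z-A)-2Z+(b-\nu)WZ\big).
\]
With $c=Z/V\le0.46$, we have
\[
V^{-2}\big(g(g+B)+Z^2-hV\big)=7.5D(1-D)-1-6.5Dc+2c^2 .
\]
This is concave in $D$. At $D=\frac25$ it equals $2(0.5-c)(0.8-c)>0$. At $D=\frac4{17}$ it is a quadratic in $c$ with negative discriminant. So it is positive. Put $Q=\mathcal LZ-2hA(4+\frac23Z)$. Since $A=U-W$ and $b-\nu\ge5.5$, we obtain
\begin{equation}\label{Q}
Q\ge hU\big(7.5V-\tfrac{59}6Z-11\big)+2Z(Z-h)+h\big(11+\tfrac{35}6Z\big)W .
\end{equation}
Let $h_0=\frac4{17}V\le h$ and $e=(R-0.6)_+$. Direct computation gives
\begin{equation}\label{LE}
\mathcal LE\ge-1.44+(22.8h_0-9.6)\,e .
\end{equation}
We distinguish three cases.

(1) $V\le\frac{30}7$. Here $E=0$ by lemma \ref{more}. By \eqref{Q}, \eqref{b1} and $h\le\frac25V$,
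\[
\frac Qh\ge\Psi:=(3-Z)\big(7.5V-\tfrac{59}6Z-11\big)-2Z+\frac{5Z^2}V+(33+17.5Z)\big(1-\tfrac V5\big)_+^3 .
\]
Write $Z=2.3\kappa$, so that $0<\kappa<1$ and $V\ge5\kappa$. For fixed $Z$, the function $\Psi$ is convex in $V$. At $V=5\kappa$,
\begin{align*}
\partial_V\Psi&=1.642-1.8\kappa+28.5\kappa^2-24.15\kappa^3\ge1.642-1.8\kappa+4.35\kappa^2>0,\\
\Psi/\kappa&\ge11.89-56\kappa+87.75\kappa^2-40.25\kappa^3\\
&\ge0.79-1.6\,|\kappa-\tfrac12|+7(\kappa-\tfrac12)^2>0 .
\end{align*}
The last line comes from expanding the cubic about $\kappa=\frac12$. Hence $Q>0$.

(2) $\frac{30}7\le V\le6$. Since $Z\le0.46V$, the first bracket in \eqref{Q} is at least $1.75$. By \eqref{BU}, $1\le h\le1.77$. Therefore
\[
Q\ge5.25h-3.75hZ+2Z^2\ge5.25h-1.76h^2>3,
\]
while $\mathcal LE\ge-1.44$.

(3) $V\ge6$. Here $h_0\ge\frac{24}{17}$. By \eqref{Q} and $h\le h_0+U/b$,
\begin{align*}
Q-(18-6h_0)&\ge U\Big(h\big(7.5V-\tfrac{59}6Z-9\big)-2(3+Z)-\tfrac6b\Big)\\
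&\ge U\Big(\tfrac{24}{17}(2.97V-9)-0.92V-6.71\Big)\ge0 .
\end{align*}
By lemma \ref{more}, $h_0e\ge0.4h_0-1$. So \eqref{LE} gives
\[
\mathcal LE\ge-1.44+16h_0e\ge6.4h_0-17.44,
\]
and $Q+\mathcal LE>0$.
\end{proof}

We can now prove the sign property.

\begin{prop}\label{sign}
Let $l\ge2$ be even. The solutions of \eqref{uv} and $\mathcal L\Theta=2hAu$ for which $u,v,\Theta,\dot\Theta$ are bounded form a one-dimensional space. It is spanned by a solution with
\[
u>0,\qquad v>0,\qquad\Theta\ge0\qquad\text{on }(-\infty,0].
\]
Unless $\alpha=\nu=0$, we have $\Theta>0$ for $t<0$.
\end{prop}

\begin{proof}
For $0\le\beta\le1$, we couple \eqref{uv} with $\mathcal L\Theta=2\beta hAu$.

\emph{Step 1: the bounded solutions.} At the center the coefficients converge at the rate $O(R^2)$, and $hA=O(R^4)$. The exponents there are $l-2$, $-l-3$ for $(u,v)$, and $l$, $-l-1$ for $\Theta$. So the solutions bounded at the center form a two-dimensional space, parametrized by $c_1=\lim R^{2-l}u$ and $c_2=\lim R^{-l}\Theta$.

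Near the surface $P$ is comparable to $|t|^{b+1}$, and $h=O(1/|t|)$. Integrating the equation for $P\dot\Theta$ from $t=0$ gives a Volterra system. It shows that the solutions bounded at the surface form a three-dimensional space, parametrized by $(u,v,\Theta)(0)$. Both spaces depend continuously on $\beta$.

Consider the solution with $c_1=0$, $c_2=1$. The system \eqref{uv} is cooperative in $(u,v)$, so $u\le0$ as long as $\Theta>0$. Then $\mathcal L\Theta\le0$, and by \eqref{wr} the Wronskian $PR^l(\dot\Theta-l\Theta)$ is positive and increasing. Thus $\Theta$ stays positive, and the Wronskian does not tend to zero at the surface. So this solution is unbounded.

The two spaces therefore meet transversally in a line. It is spanned by a solution with $c_1=1$, for which $R^{2-l}u$ depends continuously on $\beta$, uniformly in $t$.

\emph{Step 2: continuation in $\beta$.} The set of $\beta$ for which $u>0$ on $(-\infty,0]$ is open. It contains $\beta=0$, where $\Theta=0$. Let $\beta$ be in its closure. Then $u\ge0$, hence $v>0$ by \eqref{uv}, and $\Theta\ge0$ by lemma \ref{mp}.

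Suppose $u$ has a first zero $t_1\le0$. If $t_1<0$, then $\dot u=0$ and $\ddot u\ge0$ there. By \eqref{uv}, this gives $(l-1)v=(l+2)\Theta$ and $\ddot u=-(l+2)(\dot\Theta+l\Theta)$. Hence $\dot\Theta(t_1)\le0$. In either case, lemma \ref{mp} allows us to compare $\Theta$ on $(-\infty,t_1]$ with nondecreasing supersolutions. We derive a contradiction in the next two steps.

\emph{Step 3: the case $l\ge4$.} Let $f=(l-1)v-(2U-3)u$, so that
\[
\dot u=(l-2)u+f-(l+2)\Theta .
\]
Where $U\le\frac32$, clearly $f\ge0$. Where $U\ge\frac32$, we have $\dot f\ge-(l+2U-3)f+2(l-1)Zu$, and $f\ge0$ by \eqref{fact}.

Let $j=l/(b+1)$ and $K=\sup_{t\le t_1}R^{-j}u$, which is finite and positive. By lemma \ref{more}, $2hA\le5$. By \eqref{power} and lemma \ref{mp},
\[
\Theta\le\frac{5K}{l(l+1)-j(j+1)}R^j\qquad\text{for }t\le t_1 .
\]
Integrating $\dot u\ge(l-2)u-(l+2)\Theta$ backward from $u(t_1)=0$, we get
\[
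K\le\frac{5(l+2)}{(l-2-j)\big(l(l+1)-j(j+1)\big)}\,K .
\]
For $l=4$, the numerator is $30$ and the denominator exceeds $30.6$. For $l\ge6$, the denominator exceeds $3l^2>5(l+2)$. This is a contradiction.

\emph{Step 4: the case $l=2$.} We first show that
\begin{equation}\label{vlow}
f:=\big(1+\tfrac16Z\big)v-Uu\ge0 .
\end{equation}
Differentiate $f$, drop the term $4U\Theta\ge0$, and eliminate $Uu$ by the definition of $f$. We get
\[
\dot f\ge-\big(2U-1+g+\tfrac13Z\big)f+\tfrac32\big(g-\tfrac19Z-\tfrac5{27}Z^2\big)v .
\]
If $Z\le1$, the last bracket is nonnegative because $g\ge0.3Z$. If $Z\ge1$, then \eqref{b1} and \eqref{BU} give
\[
g=\tfrac{13}{17}V-\tfrac2{17}B-Z\ge\tfrac23Z-\tfrac2{17}U\ge\tfrac23Z-\tfrac5{27}ZU=\tfrac19Z+\tfrac5{27}Z^2 .
\]
So \eqref{vlow} follows from \eqref{fact}.

Now multiply the solution by a positive constant so that
\[
\sup_{t\le t_1}\frac{u}{4+\frac23Z}=1 .
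\]
By lemmas \ref{mp} and \ref{barrier}, $\Theta\le Z+E$ for $t\le t_1$. The supremum is attained at some $t_0\in[-\infty,t_1)$. At that point $u\ge4$, and $v\ge4U$ by \eqref{vlow}.

Let $(u_1,v_1)$ vanish for $R\le0.6$ and solve
\[
\dot u_1=(3-2U)u_1+v_1+4E,\qquad\dot v_1=-2v_1+2Uu_1 .
\]
Both components are nonnegative, and $\frac d{dt}(u_1+\frac15v_1)\le3(u_1+\frac15v_1)+4E$. Hence
\[
u_1\le4\int_{0.6}^1ER^{-4}\,dR<2 .
\]
The functions $\hat u=u-4+u_1$ and $\hat v=v-4U+v_1$ are nonnegative at $t_0$. They satisfy
\begin{align*}
\frac{d\hat u}{dt}&=(3-2U)\hat u+\hat v+4(Z+E-\Theta),\\
\frac{d\hat v}{dt}&=-2\hat v+2U\hat u+4Ug .
\end{align*}
This is a cooperative system with nonnegative sources, so $\hat u\ge0$ on $[t_0,t_1]$. (If $t_0=-\infty$, first add a small multiple of the solution $(u,v)$ for $\beta=0$, which has a positive limit at the center, and then let the multiple tend to zero.) We conclude that $u(t_1)\ge4-u_1(t_1)>2$, a contradiction.

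Therefore $u>0$ for all $\beta\in[0,1]$. Finally, let $\beta=1$ and $A>0$. At an interior zero of $\Theta$ we would have $\mathcal L\Theta\le0<2hAu$, so there is no such zero.
\end{proof}

It remains to treat radial variations.

\begin{lemma}\label{radial}
Let $l=0$. For the regular solution of \eqref{eul} with $\varpi=0$ and $\tau=1$ at the center, $\Theta$ is unbounded at the surface.
\end{lemma}

\begin{proof}
Put $\Theta_*=-\Theta$, $\Xi_*=-\Xi$ and $w=\Theta_*-\xi$, so that $2\Theta_*=u+v+2w$. Equations \eqref{uv} and \eqref{Xi} give
\begin{gather*}
\dot u=(2-2U)u+2w,\qquad\dot w=\dot\Theta_*-u-w,\qquad\dot v=2Uu,\\
\dot\Theta_*=h(b\Theta_*-\Xi_*),\qquad\dot\Xi_*=W(\nu\Theta_*-\Xi_*)-2Au .
\end{gather*}
At the center, $(u,w,v,\Theta_*,\Xi_*)=(0,0,2,1,\nu)$. Expanding in $R^2$, we find that $\Theta_*>1$, $u\sim\frac15(\Theta_*-1)$ and $w\sim\frac35(\Theta_*-1)$ near the center.

Consider the maximal interval on which $u,w>0$. There $v\ge2$. By \eqref{fact}, $\nu\Theta_*-\Xi_*\ge0$. Hence $\Xi_*+v$ is increasing, and $\Xi_*\ge-v\ge-2\Theta_*$. It follows that
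\begin{equation}\label{grow}
1.29\,V\le5.5\,h\le\dot\Theta_*/\Theta_*\le10.5\,h\le4.2\,V .
\end{equation}

We claim that $u<\dot\Theta_*$. If $V\ge1.6$, this follows from $u\le2\Theta_*$. If $V\le1.6$, then \eqref{Vgrow} gives $\dot V\ge1.64V$. Hence $\log\Theta_*\le2.6V$, and $w\le\Theta_*-1\le2.6V\Theta_*$. In this range $U\ge2.25$, so that
\[
\dot u\le-2.5u+5.2V\Theta_*,\qquad\frac d{dt}(V\Theta_*)\ge2V\Theta_* .
\]
Thus $u\le\frac{5.2}{4.5}V\Theta_*<\dot\Theta_*$, as claimed.

Therefore $\dot w>-w$, and neither $w$ nor $u$ can vanish. So \eqref{grow} holds up to the surface. The lemma follows because $\int h\,dt=\infty$.
\end{proof}

\section{Existence of Solution for Given Surface Rotation}\label{sec5}

We now give the static star the subscript $0$, and use the variables \eqref{qs} for the rotating star as well. Since $\nabla p/\rho=ke^\sigma\nabla q$, the equations to be solved in $S$ are
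\begin{equation}\label{sys}
\phi_z+ke^\sigma q_z=0,\qquad\Delta\phi-4\pi\rho=0,\qquad\Delta T+b\nabla\sigma\cdot\nabla T+e^{-b\sigma}\rho\varepsilon=0 .
\end{equation}
Following \cite{Wu}, we then define $\Omega^2$ by
\begin{equation}\label{Om}
\tfrac12\Omega^2\,d(r^2)=d\phi+ke^\sigma dq .
\end{equation}
This is consistent because of the first equation in \eqref{sys}. Let $J(r^2)=\int_0^rr'\omega(r')\,dr'$. Since $q=0$ on $\partial S$, the surface condition says that $\phi-\lambda J(r^2)$ is constant there.

We first define the function spaces. Let $N>1$ be a constant to be chosen later. All sums below run over even $l\ge0$. For a function on $(-\infty,0]$ and $n=0,1,2$, put
\[
|f|_{n,l}=\sum_{i\le n}(l+1)^{n-i}\big\|R^{-3/2}\partial_t^if\big\|_{L^\infty},\qquad R=e^t .
\]
\begin{itemize}
\item $X^n_0$ consists of the series $f=\sum f_l(t)a^{l/2}$ with $\sum N^{l/2}|f_l|_{n,l}<\infty$. Adjoining the constants gives $X^n$.
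\item $X^n_+$ is defined like $X_0^n$ on $[0,\infty)$, with $R^{1/2}$ in place of $R^{-3/2}$.
\item $Y=\{f\in X^1:(1-R^2)f\in X^2\}$.
\item $\mathcal B^n$ consists of the series $\sum\eta_la^{l/2}$ with $\sum N^{l/2}(l+1)^n|\eta_l|<\infty$.
\end{itemize}
By the Leibniz rule, multiplication is continuous in each of these spaces. The operators $\partial_t$, $\Lambda$ and $a^{-1}\Lambda$ map $X^n$ into $X^{n-1}_0$, and $X_+^n$ into $X_+^{n-1}$. The last one has norm at most $1/N$.

The free boundary will be $\log|\mathbf x|=\eta(a)$, with $\eta$ small in $\mathcal B^2$. We fix it by using as coordinates $a$ and a new variable $t$, defined by
\[
\log|\mathbf x|=t+\zeta(t,a),\qquad\zeta=\sum\eta_l\,a^{l/2}e^{-(l+2)|t|}.
\]
The restrictions of $\zeta$ to the two half lines lie in $X_0^2$ and $X^2_+$. Formulas \eqref{ops} remain valid when $\partial_t$ and $\Lambda$ are replaced by
\[
\hat\partial=(1+\dot\zeta)^{-1}\partial_t,\qquad\hat\Lambda=\Lambda-(\Lambda\zeta)\hat\partial .
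\]
Our unknown is
\[
\mathbf f=(f_1,f_2,f_3,f_4,\eta)\in\mathcal X=Y\times Y\times X^2\times X^2_+\times\mathcal B^2 .
\]
For $t\le0$ we set $q=q_0(t)e^{f_1}$, $\sigma=\sigma_0(t)+f_2$ and $\phi=\phi_0(t)+f_3$. For $t\ge0$ we set $\phi=\phi_0(t)+f_4$. Let $\mathcal F(\mathbf f,\lambda\omega)$ have the following components.
\begin{enumerate}
\item The left sides of \eqref{sys}, multiplied by $|\mathbf x|^2/z$, $|\mathbf x|^2$ and $|\mathbf x|^2$. They lie in $X_0^1\times X_0^0\times X_0^0$.
\item The function $|\mathbf x|^2\Delta\phi$ for $t>0$, in $X^0_+$.
\item The jumps of $\phi$ and $\hat\partial\phi$ at $t=0$, in $\mathcal B^2\times\mathcal B^1$.
\item The series $f_3(0,a)-\lambda J(ae^{2\eta})\in\mathcal B^2$, with its constant term replaced by $\int\rho\,d\mathbf x-M$.
\end{enumerate}
By \eqref{reg}, $q$ and $T$ lie in $X^2$. The functions $\rho$ and $\rho\varepsilon$ are fixed bounded functions of $t$ multiplied by exponentials of $f_1$ and $f_2$. We measure the Taylor coefficients $c_j$ of $\lambda\omega$ by $\sup_j|c_j|\delta_0^{-j}$, where $\delta_0$ is small depending on $N$. Then $\mathcal F$ is analytic near the origin, and $\mathcal F(0,0)=0$.

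\begin{prop}\label{iso}
If $N$ is sufficiently large, then $D_{\mathbf f}\mathcal F(0,0)$ is an isomorphism.
\end{prop}

The proof rests on an estimate for a degenerate scalar equation.

\begin{lemma}\label{scalar}
The operator
\[
\mathcal M_l\theta=-q_0\Delta_l\theta-(b+1)\dot q_0\dot\theta+l\dot q_0\theta,
\]
from the $l$-th component of $Y$ to that of $X^0_0$, is Fredholm of index zero. For large $l$ it is invertible, with a bound independent of $l$.
\end{lemma}

\begin{proof}
The equation $\mathcal M_l\theta=f$ can be written as
\begin{equation}\label{div}
\frac d{dt}\big(Rq_0^{b+1}\dot\theta\big)=Rq_0^{b}\big(l(l+1)q_0\theta+l\dot q_0\theta-f\big).
\end{equation}
Integrating from $t=0$, we get for each $f$ a one-parameter family of solutions which are of class $Y$ near the surface. At the center the exponents are $l$ and $-l-1$. Variation of constants gives a one-parameter family there too, since $R^l$ is admitted for every even $l\ge0$. Matching the two families imposes two linear conditions. So the index is zero.

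Let $n=1+l(1-R)$ and $\bar\theta=R^{3/2}/n$. Then
\[
\frac{\mathcal M_l\bar\theta}{\bar\theta}=q_0\Big(l^2-\frac{2l^2R^2}{n^2}+O(l)\Big)+|\dot q_0|\Big(\frac{(b+1)lR}n-l+O(1)\Big).
\]
At the surface, $q_0/(|\dot q_0|(1-R))\to1$. So on a fixed neighborhood of the surface, and for large $l$, the right side is at least
\[
l|\dot q_0|\Big(0.9(n-1)+\frac7n-1\Big)\ge\tfrac12\,l|\dot q_0|\,n .
\]
Outside this neighborhood the term $q_0l^2$ dominates. Hence $\mathcal M_l\bar\theta\ge clR^{3/2}$ for some $c>0$.

The proof of lemma \ref{mp} applies, with $\bar\theta$ and $Rq_0^{b+1}$ in place of $R^l$ and $P$. It gives $|\theta|\le Cl^{-1}|f|_{0,l}\bar\theta$, that is,
\[
l|\theta|+l^2q_0|\theta|\le C|f|_{0,l}R^{3/2}.
\]
We integrate \eqref{div} from the surface when $R\ge\frac12$, and from the center when $R\le\frac12$. This gives the same bound for $\dot\theta$. The equation then bounds $q_0\ddot\theta$, and interpolation bounds $l\,\partial_t(q_0\theta)$.
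\end{proof}

\begin{proof}[Proof of proposition \ref{iso}]
We pass to the Eulerian variations of $q$, $\sigma$ and $\phi$, which are the good unknowns of Alinhac \cite{Al}:
\[
\psi=q_0f_1-\dot q_0\zeta,\quad\theta=f_2-\dot\sigma_0\zeta,\quad\varphi=f_3-\dot\phi_0\zeta,\quad\varphi_+=f_4-\dot\phi_0\zeta .
\]
This is an isomorphism from $\mathcal X$ onto $X^2\times Y\times X^2\times X_+^2$, with bounds independent of $N$. Indeed, $\eta=-\psi/\dot q_0$ at $t=0$, and by Taylor's formula an element of $X^2$ vanishing at $t=0$ is $q_0$ times an element of $Y$.

The static star solves the equations. So in these unknowns, the derivative of $\mathcal F$ is the linearization of the equations in the physical coordinates. By \eqref{ops}, it preserves the powers of $a$ except for two kinds of terms. These are the terms $a^{-1}\Lambda^2$, and the contributions of $l\ge2$ to the mass. Both have norm $O(1/N)$. It therefore suffices to show that the diagonal blocks $\mathcal A_l$, which do not depend on $N$, are uniformly invertible.

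We use $y=ke^{\sigma_0}\psi+\varphi$ in place of $\psi$. This is the function $y$ of section \ref{sec4}. The variation of $T$ is $(y-\varphi)/k+T_0\theta$, and $\Gamma=-ke^{\sigma_0}\dot q_0$. Up to lower order terms, the three interior components of $\mathcal A_l$ are
\begin{equation}\label{princ}
\dot y-ly-\Gamma\theta,\qquad\Delta_l\varphi,\qquad\frac1k\Delta_l(y-\varphi)+e^{\sigma_0}\big(q_0\Delta_l\theta+(b+2)\dot q_0\dot\theta\big).
\end{equation}
The lower order terms have coefficients which are $O(R^2)$. They involve only $y,\varphi$ in the first component, and only $y,\dot y,\varphi,\dot\varphi,\theta,q_0\dot\theta$ in the other two. So they have norm $O(1/(l+1))$, and they are compact by the Arzel\`a--Ascoli theorem.

The remaining components of $\mathcal A_l$ are $\Delta_l\varphi_+$, the jumps of $\varphi$ and $\dot\varphi$, and $y(0)$. For $l=0$ the last of these is replaced by the variation of the mass, which is a change of rank one.

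Apply $\partial_t+l+1$ to the first expression in \eqref{princ}. Use the result and the second expression to eliminate $y$ and $\varphi$ from the third. These row operations are uniformly bounded. Up to a lower order term, they turn the third expression into $-e^{\sigma_0}\mathcal M_l\theta$.

The principal system is now triangular. First, $\theta$ is governed by lemma \ref{scalar}. Next, the solution of $\dot y-ly=f$ is
\[
y=y(0)R^l-\int_t^0e^{l(t-t')}f(t')\,dt' .
\]
It satisfies $|y|_{2,l}\le C(l^2|y(0)|+|f|_{1,l})$ for $l\ge2$, which is the gain of a derivative mentioned earlier. Finally, $(\varphi,\varphi_+)$ is obtained from the fundamental solution $-(2l+1)^{-1}\min(e^{lt},e^{-(l+1)t})$ of $\Delta_l$, with uniform bounds. For $l=0$ these two steps work as well, because constants are admitted.

We conclude that each $\mathcal A_l$ is Fredholm of index zero, and that $\mathcal A_l$ is uniformly invertible for large $l$. It remains to prove that each $\mathcal A_l$ is injective.

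An element of the kernel solves \eqref{eul}, with $\xi=-\psi/\dot q_0$ and $\Theta=B\xi/b-\theta$. Thus $u,v,\Theta,\dot\Theta$ are bounded at the surface. Outside the star $\varphi_+$ is a multiple of $R^{-l-1}$, so
\begin{equation}\label{match}
\dot\varphi+(l+1)\varphi=0\qquad\text{at }t=0 .
\end{equation}
At the center, \eqref{eul} is an $O(R^2)$ perturbation of $\dot y=ly$, $\Delta_l\varphi=\Delta_l\tau=0$. Hence $\varpi$, $\tau$, $\varphi$ and their derivatives are $O(R^l)$.

Let $l\ge2$. Then $(u,v,\Theta)$ is a multiple of the solution in proposition \ref{sign}. By \eqref{yeq} and \eqref{match}, $\varphi=-\Gamma v/(2l+1)$ at $t=0$. Therefore
\begin{equation}\label{y0}
y(0)=\Gamma\,\frac{(2l+1)u+(l-1)v}{(l+2)(2l+1)}\bigg|_{t=0}.
\end{equation}
Since $y(0)=0$, the multiple is zero. So $\psi=\theta=0$, and $y=\varphi=0$ by \eqref{yeq}.

Let $l=0$. The scalings for which \eqref{scale} equals one form a one-parameter group. Differentiating along it gives a solution of \eqref{eul} for which $\Theta$ is bounded at the surface. It has $\varpi\ne0$ at the center because $\nu\neq b$, and it changes the mass by \eqref{range}. Subtract a multiple of it from our kernel element so that $\varpi=0$ at the center. By lemma \ref{radial}, the difference also has $\tau=0$ at the center, and so its $\varpi$ and $\tau$ vanish identically. The mass condition now shows that the multiple is zero. Finally $\varphi$ is constant, and it vanishes by \eqref{match}.
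\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Fix $N$ as in proposition \ref{iso}. By the analytic implicit function theorem, $\mathcal F(\mathbf f,\lambda\omega)=0$ has a unique small solution, which is analytic in $\lambda\omega$. This gives property (1).

The boundary of $S=\{t<0\}$ is analytic. The function $\sigma$ is continuous on $\bar S$, and $q$, $T$ are comparable to the distance to $\partial S$. In $S$, the second derivatives of $q$, $T$ and $\phi$ are $O(|\mathbf x|^{-1/2})$. So these functions lie in $W^{2,5}(S)\subset C^{1,2/5}(\bar S)$. The interior Schauder estimates give $T\in C^2(S)$. The function $\phi$ is $C^1$ across $\partial S$, harmonic outside, and tends to zero at infinity. Hence it is given by \eqref{pot}.

With $\Omega^2$ defined by \eqref{Om}, equations \eqref{mech} and \eqref{heat} hold, and so do the conditions on the mass and on the surface rotation. It remains to show that $\Omega^2$ is continuous and positive. By \eqref{Om},
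\begin{equation}\label{Om2}
|\mathbf x|^2\Omega^2=a^{-1}\big(\hat\Lambda\phi+ke^\sigma\hat\Lambda q\big).
\end{equation}
This is an analytic function of $\lambda\omega$ with values in $X^1_0$, and it vanishes at $\lambda=0$. In particular $\Omega^2$ is continuous on $\bar S\setminus\{0\}$.

We compute the term of order $\lambda$ when $\omega\equiv1$. Since $J=r^2/2$, the linearized problem has data only in the component $l=2$, namely $y(0)=\frac12$. The off-diagonal terms lower $l$, so the solution has only the components $l=0$ and $l=2$. The first of these does not contribute to \eqref{Om2}. The coefficient of $\lambda$ in $\Omega^2$ is thus
\[
\Omega_1^2=2y/R^2,
\]
where $y$ belongs to the component $l=2$. By \eqref{y0}, this component is a positive multiple of the solution in proposition \ref{sign}. By \eqref{yeq},
\[
\frac d{dt}\Omega_1^2=-\frac{2\Gamma\Theta}{R^2}\le0,\qquad\Omega_1^2\big|_{R=1}=1 .
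\]
So $\Omega_1^2\ge1$, and $\Omega_1^2$ is strictly decreasing unless $\alpha=\nu=0$. It is Lipschitz in $R$, since $\Gamma$ and $\Theta$ are $O(R^2)$. We extend it by $1$ for $R>1$.

For any fixed $R_1>0$, it follows that on $\bar S\cap\{|\mathbf x|\ge R_1\}$,
\begin{equation}\label{close}
|\Omega^2/\lambda-\Omega_1^2|\le C(R_1)\Big(\lambda+\sup_{j\ge1}|\omega_j|\delta_0^{-j}\Big).
\end{equation}

Near the center we use the exterior derivative of \eqref{Om}:
\[
\partial_z\Omega^2=ke^\sigma\Big(\sigma_z\frac{q_r}r-q_z\frac{\sigma_r}r\Big).
\]
For $f\in X^1$, we have $f_z=O(|\mathbf x|^{1/2})$ and $f_r/r=O(|\mathbf x|^{-1/2})$, with constants controlled by the norm of $f$. The right side vanishes for the static star, so $|\partial_z\Omega^2|\le C\lambda$.

Integrating along vertical lines, we see that $\Omega^2$ is continuous at the origin. We also see that \eqref{close} holds on all of $\bar S$, with an additional term $CR_1$ on the right. Choosing first $R_1$ and then $\delta$ small, we obtain $\Omega^2\ge\lambda/2$ on $\bar S$. For $\omega\equiv1$, letting $\lambda\to0$ and then $R_1\to0$ gives property (2).
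\end{proof}

\end{document}
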